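\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Monodromy eigenvalues of weighted homogeneous singularities]
{On monodromy eigenvalues of weighted homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S25, 32S40, 14M25, 57R18}
\keywords{weighted homogeneous singularity, monodromy, toric orbifold,
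local $h$-vector, homology sphere}

\begin{abstract}
The characteristic polynomial of the monodromy of a weighted homogeneous
singularity is given by an alternating formula, in which cancellation is hard to
exclude. We detect eigenvalues instead on a single $\mathbf{q}$-cell of a toric
orbifold, working one prime at a time. This proves K.~Saito's conjecture that an
isolated singularity of reduced degree $d$ has an eigenvalue of order $d$ or
$d/2$. It also determines the set of eigenvalues when $d$ is odd, and
characterizes, in every degree, the singularities whose link is a
$\Z/2$-homology sphere.
\end{abstract}

\maketitle

\section{Introduction}

Much of the topology of an isolated weighted homogeneous singularity can be
computed from its weights. This is true of the Milnor number, of the
characteristic polynomial of the monodromy and of the Betti numbers of the link
\cite{MO}. These formulas are in constant use in singularity theory and in
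Sasakian geometry \cite{BG,CL}.

The formulas are alternating sums, however, and they do not show which of the
numbers they compute are nonzero. Let $f(x_1,\dots,x_n)$ have an isolated
critical point and weighted degree $1$ for weights $q_i\in(0,\frac12]$. Let $d$
be the least common denominator of the $q_i$. Every eigenvalue of the monodromy
is a $d$-th root of unity, and one would like to know which of these roots occur.
For sums of powers the question is elementary. Its answer for the eigenvalue $1$
underlies Brieskorn's graph criterion for homology spheres \cite{Bri}, see also
\cite{SW}.

For general weights, even the roots of largest order have been a problem.
K.~Saito, who had treated three variables in \cite{Sa88}, conjectured that there
is always an eigenvalue of order $d$ or $d/2$ \cite{Sa98}. Hertling and Zilke
included this conjecture in their list of open problems \cite{HZ}. Hertling and
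Mase \cite{HM} solved several problems on that list, and showed that order $d$
can be missing even if all weights are less than $\frac12$. To our knowledge the
conjecture itself has remained open.

Our approach has some resemblance to the work of Bahri, Notbohm, Sarkar and Song
\cite{BNSS}. They cut an orbifold into $\mathbf{q}$-cells, which are discs modulo
finite groups, and control its cohomology through those groups. The key point is
that the choices involved may be made separately for each prime. Here the
orbifold is the toric orbifold of a triangulated Newton boundary, and the
elements of the groups of its $\mathbf{q}$-cells carry the eigenvalues. We select
one cell, and assemble a suitable element of its group one prime at a time.

The cell is described in Section \ref{sec_cells}. It comes from a \emph{graph}
of $f$, that is, a choice of one monomial $x_i^{b_i}x_{j(i)}$ for each $i$. The
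leaves and isolated cycles of the graph are called \emph{blocks}, and each block
$S$ has a cyclic symmetry group $C_S$. We regard a $d$-th root of unity as a
character of the cyclic group $G$ generated by the geometric monodromy.

Section \ref{sec_proof} contains the proof of the following theorem. The parity
obstruction in it, given in Definition \ref{def_parity}, can occur only when $d$
is even.

\begin{theorem}\label{thm_main}
Let $\chi$ be a $d$-th root of unity which is not an eigenvalue of the monodromy
of $f$. Then, for every graph of $f$, either there is a block $S$ such that
$C_S\subseteq G$ and $\chi$ is trivial on $C_S$, or there is a parity
obstruction for $\chi$.
\end{theorem}

Applying it to a primitive root and to its square gives Saito's conjecture.

\begin{theorem}\label{thm_saito}
The monodromy of every isolated weighted homogeneous singularity has an
eigenvalue of order $d$ or an eigenvalue of order $d/2$.
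\end{theorem}

Section \ref{sec_app} is devoted to applications and examples. A block of the
kind found in Theorem \ref{thm_main} can be deleted, and repeated deletion gives
an analogue of the retraction sequences of \cite{BSS,BNSS}. When $d$ is odd, such
a sequence decides whether a given root of unity is an eigenvalue (Theorem
\ref{thm_odd}). In particular it decides whether the link is a rational homology
sphere.

The last section returns to arbitrary degree. There we determine the odd parts of
all eigenvalues, and deduce a criterion of Brieskorn's type for the link to be a
$\Z/2$-homology sphere. We do not determine the full set of eigenvalues in even
degree, because the parity obstruction is not always effective.

Several ingredients come from earlier work. Graphs of weighted homogeneous
polynomials appear in \cite{KS,HK}. Proposition \ref{prop_count} is a form of
Stapledon's nonnegative formula for the monodromy \cite{Stap}. The use of local
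face modules and interior partitions to produce eigenvalues is due to Larson,
Payne and Stapledon \cite{LPS1,LPS2}. Lemma \ref{lem_primes} generalizes the
solvability criterion of Sun and Wan \cite{SW}.

\section{The $\mathbf{q}$-cells of a weight system}\label{sec_cells}

We call $q=(q_1,\dots,q_n)$, with rational $q_i\in(0,\frac12]$, a \emph{weight
system} if a generic polynomial $f$ of weighted degree $1$ has an isolated
critical point at the origin. Its \emph{degree} $d$ is the least common
denominator of the $q_i$. Put $\lambda_i=e^{2\pi\sqrt{-1}\,q_i}$. The geometric
monodromy $h=(\lambda_1,\dots,\lambda_n)$ generates a subgroup
$G\subset(\C^*)^n$ of order $d$. We identify a character of $G$ with its value on
$h$, which lies in the group $\mu_d$ of $d$-th roots of unity.

Let $\nu_q(\chi)$ be the multiplicity of $\chi$ as an eigenvalue of the monodromy
on the reduced middle homology of the Milnor fibre. Let $\eps_i$ be the average
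of the elements of $\langle\lambda_i\rangle$ in the group ring
$\mathbb{Q}[\mu_d]$. The theorem of Milnor and Orlik \cite{MO} states that
\begin{equation}\label{eq_MO}
\sum_\chi \nu_q(\chi)\,[\chi]=\prod_{i=1}^n\Big(\frac{\eps_i}{q_i}-1\Big).
\end{equation}
So we may always take $f$ generic. The empty weight system is allowed. It has
$d=1$, and $1$ is its only eigenvalue.

\begin{remark}\label{rmk_fixed}
Suppose that $\C^I$ is the fixed space of a subgroup of $G$. By invariance, the
derivatives of $f$ in the other variables vanish along $\C^I$. Hence $f|_{\C^I}$
has an isolated critical point, and $(q_i)_{i\in I}$ is a weight system.
\end{remark}

Since the $i$-th axis is not critical, $f$ contains a monomial $x_i^{b}x_j$ with
$b\geq1$, where $j=i$ is allowed. If $q_j=\frac12$, then $x_i^{2b}$ has degree
$1$ as well. The following data therefore exist.

\begin{definition}
A \emph{graph} of $q$ is a self-map $j$ of $\{1,\dots,n\}$, together with
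integers $b_i\geq1$, such that each vector
$$a_i=b_i\mathbf{e}_i+\mathbf{e}_{j(i)}$$
has weighted degree $1$, and $q_{j(i)}<\frac12$ whenever $j(i)\neq i$. We call
$i$ a \emph{child} of $j(i)$, and $j(i)$ the \emph{parent} of $i$. A \emph{block}
is a set $S$ of one of the following two kinds:
\begin{enumerate}
\item a \emph{leaf}, that is, $S=\{i\}$ where $i$ has no child;
\item an \emph{isolated cycle}, that is, a set which $j$ permutes cyclically and
which satisfies $j^{-1}(S)=S$.
\end{enumerate}
\end{definition}

If $j(i)\neq i$, then $b_iq_i>\frac12$ and so $b_i\geq2$. The matrix with rows
$a_i$ is therefore strictly diagonally dominant, and the $a_i$ are linearly
independent. Consider the finite group
$$\Gamma=\{t\in(\C^*)^n\mid t^{a_1}=\dots=t^{a_n}=1\}.$$
It contains $G$, and its character group is $\Z^n/\langle a_1,\dots,a_n\rangle$.

For a block $S$, let $C_S\subseteq\Gamma$ be the subgroup which fixes all
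variables outside $S$. The variables of $S$ occur only in the $a_i$ with
$i\in S$. For a leaf $\{i\}$, the group $C_S$ is thus cyclic of order $b_i$. For
an isolated cycle of length $s$ it has order $\prod_{i\in S}b_i-(-1)^s$, and it
is cyclic because each coordinate in $S$ determines the others. In all cases
$|C_S|\geq2$. Distinct blocks are disjoint, so $\Gamma$ contains the direct
product of the groups $C_S$.

\begin{definition}\label{def_parity}
A \emph{parity obstruction} for $\chi\in\mu_d$ consists of a set $\K$ of at least
two blocks and an element $g\in G\cap\prod_{S\in\K}C_S$, such that:
\begin{enumerate}
\item for each $S\in\K$, the group $G\cap C_S$ has index $2$ in $C_S$, it lies in
the kernel of $\chi$, and it does not contain the $S$-component of $g$;
\item $\chi(g)=(-1)^{|\K|+1}$.
\end{enumerate}
\end{definition}

By (1), the element $g$ has even order. So there is no parity obstruction when
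$d$ is odd.

We now construct the toric orbifold. Fix a graph, and let
$\tilde f=f+\sum_i c_ix_i^{2d}$ with generic coefficients. Every exponent vector
of $\tilde f$ has integral weighted degree, and those of degree $1$ span a facet
of the Newton boundary. Give height $0$ to $a_1,\dots,a_n$ and generic positive
heights to the other exponent vectors. These heights define a regular
triangulation of the Newton boundary in which $\sigma=\{a_1,\dots,a_n\}$ is a
simplex. The cones over the simplices form a fan $\Sigma$ with support
$\R^n_{\geq0}$. We identify each cone with its set of vertices.

The toric orbifold of $\Sigma$ is covered by $\mathbf{q}$-cells in the sense of
\cite{BNSS}, one for each maximal cone $\tau$. The group of that cell is
$\Z^n/\langle\tau\rangle$. Its elements are represented uniquely by the points of
the sets
$$\mathrm{Box}(E)=\Big\{u\in\Z^n\ \Big|\ u=\sum_{a\in E}g_aa,\ \ 0<g_a<1\Big\},
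\qquad E\subseteq\tau,$$
where $\mathrm{Box}(\emptyset)=\{0\}$. For $u\in\Z^n$ write
$\chi_u=h^u\in\mu_d$.

Let $\supp E$ be the set of coordinates occurring in some vertex of a cone $E$.
For $J\supseteq\supp E$, let $N_J(E)$ be the number of $|J|$-dimensional cones of
$\Sigma$ which lie in $\R^J$ and contain $E$. Define
$$\ell_E=\sum_{J\supseteq\supp E}(-1)^{n-|J|}N_J(E).$$

\begin{prop}\label{prop_count}
For every $\chi\in\mu_d$,
$$\nu_q(\chi)=\sum_{E\in\Sigma}\ell_E\cdot
\#\{u\in\mathrm{Box}(E)\mid\chi_u=\chi\}.$$
\end{prop}

\begin{proof}
It suffices to multiply both sides by $\chi^k$, sum over $\chi$, and compare the
results for each integer $k$. Let $I=\{i\mid\lambda_i^k=1\}$. By \eqref{eq_MO},
the left side gives
\begin{equation}\label{eq_trace}
(-1)^{n-|I|}\prod_{i\in I}\Big(\frac1{q_i}-1\Big).
\end{equation}
The right side gives
$$\sum_J(-1)^{n-|J|}\sum_{\tau}\ \sum_{u\in\Z^J/\langle\tau\rangle}\chi_u^k,$$
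where $\tau$ runs over the $|J|$-dimensional cones in $\R^J$. The map
$u\mapsto\chi_u^k$ is a character of $\Z^J/\langle\tau\rangle$, because the
vertices have integral degree. It is trivial exactly when $J\subseteq I$. The sum
therefore equals $\sum_{J\subseteq I}(-1)^{n-|J|}V_J$, where
$V_J=\sum_\tau|\det\tau|$ is the normalized volume under the Newton boundary in
$\R^J$, and $V_\emptyset=1$.

Kouchnirenko's theorem \cite{Kou} says that a convenient nondegenerate germ on
$\C^I$ has Milnor number $\sum_{J\subseteq I}(-1)^{|I|-|J|}V_J$. It applies to
$\tilde f|_{\C^I}$. By Remark \ref{rmk_fixed}, this germ is obtained from the
isolated singularity $f|_{\C^I}$ by adding terms of higher degree. Its Milnor
number is thus $\prod_{i\in I}(1/q_i-1)$, and we obtain \eqref{eq_trace}.
\end{proof}

The number $\ell_E$ is the value at $1$ of a relative local $h$-polynomial, and
it has the following algebraic meaning. Let $R_E$ be the face ring over $\R$ of
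the link of $E$ in $\Sigma$. Let $I_E\subseteq R_E$ be the ideal generated by the
squarefree monomials $y^F$ such that $\supp(E\cup F)=\{1,\dots,n\}$. A linear
system of parameters $\theta$ of $R_E$ is \emph{special} if it contains distinct
elements $\theta_i$, for $i\notin\supp E$, such that $\theta_i$ involves only
vertices with nonzero $i$-th coordinate.

\begin{theorem}[\cite{Sta,Ath}, see also \cite{LPS1}]\label{thm_local}
If $\theta$ is special, then the image of $I_E$ in $R_E/\theta R_E$ has dimension
$\ell_E$. In particular $\ell_E\geq0$.
\end{theorem}

So there is no cancellation in Proposition \ref{prop_count}. We end this section
with a test for a term to be nonzero.

\begin{prop}\label{prop_pair}
Suppose that a maximal cone of $\Sigma$ is a disjoint union
$E\sqcup F_1\sqcup F_2$, and that
$\supp(E\cup F_1)=\supp(E\cup F_2)=\{1,\dots,n\}$. Then $\ell_E>0$.
\end{prop}

\begin{proof}
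The link of $E$ defines a simplicial fan in $W=\R^n/\mathrm{span}(E)$. The
support of this fan is given by $u_i\geq0$ for $i\notin\supp E$. The ring $R_E$
is the ring of piecewise polynomial functions on the fan, where $y_a$ is the
piecewise linear function equal to $1$ at the vertex $a$ and to $0$ at the
others. Choose a basis $\theta$ of the linear functions on $W$ which includes the
$u_i$ for $i\notin\supp E$. It is a special system of parameters. Note that the
elements of $I_E$ vanish on the boundary of the support.

Fix a volume form on $W$. As in \cite{Brion}, for $\phi\in I_E$ consider the
rational function
$$\int\phi=\sum_\tau\frac{\phi|_\tau}{|\det\tau|\prod_{a\in\tau}y_a|_\tau},$$
where $\tau$ runs over the maximal cones of the fan in $W$. Each term has at most
simple poles, along the hyperplanes spanned by the walls of $\tau$. There is no
pole from a boundary wall, since $\phi$ vanishes on it. An interior wall $\rho$
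lies in two maximal cones $\rho\cup\{a\}$ and $\rho\cup\{a'\}$. The linear forms
$|\det\tau|\,y_a$ and $|\det\tau'|\,y_{a'}$ of these two cones are negatives of
each other, and all other factors agree on $\rho$. So the two poles cancel, and
$\int\phi$ is a polynomial.

The map $\int$ is linear over the polynomials on $W$, and lowers degrees by
$\dim W$. It therefore vanishes on the part of $\theta I_E$ of degree $\dim W$.
On the other hand $\int y^{F_1\cup F_2}\neq0$, because only one cone contributes.
Hence $y^{F_1}y^{F_2}\notin\theta I_E$. Since $y^{F_2}\in I_E$, this gives
$y^{F_1}\notin\theta R_E$. But $y^{F_1}\in I_E$, and Theorem \ref{thm_local}
completes the proof.
\end{proof}

\section{Eigenvalues detected by one $\mathbf{q}$-cell}\label{sec_proof}

In this section we prove Theorems \ref{thm_main} and \ref{thm_saito}. Only the
cell of $\sigma$ is used. Its group is the character group of $\Gamma$.

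\begin{prop}\label{prop_detect}
If a character of $\Gamma$ is nontrivial on $C_S$ for every block $S$, then its
restriction to $G$ is an eigenvalue of the monodromy.
\end{prop}

\begin{proof}
Represent the character by $u=\sum_ig_ia_i\in\Z^n$ with $0\leq g_i<1$. Put
$$Z=\{i\mid g_i=0\},\qquad E=\{a_i\mid i\notin Z\},$$
so that $u\in\mathrm{Box}(E)$. If $Z$ contained a block $S$, then the coordinates
of $u$ in $S$ would vanish, and the character would be trivial on $C_S$. So $Z$
contains no block.

Let $i\notin\supp E$. Then $i$ and all its children lie in $Z$. Since $\{i\}$ is
not a block, $i$ has a child $c(i)\neq i$. If possible, we choose $c(i)$ so that
it does not lie on a cycle of $j$.

The edges $c(i)\to i$ chosen in this way form a subgraph of the graph of the map
$j$. A cycle in this subgraph would be a whole cycle of $j$, contained in $Z$. By
our choice, none of its vertices would have a child off the cycle. It would then
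be an isolated cycle contained in $Z$, which is impossible. So the edges form a
forest.

Consequently there is a partition $Z=Z_1\sqcup Z_2$ which separates $i$ from
$c(i)$ for every $i\notin\supp E$. The $i$-th coordinate occurs both in $a_i$ and
in $a_{c(i)}$. Thus the sets $F_k=\{a_i\mid i\in Z_k\}$ satisfy the hypothesis of
Proposition \ref{prop_pair}, and $\ell_E>0$. Proposition \ref{prop_count} and
Theorem \ref{thm_local} now give $\nu_q(\chi_u)>0$.
\end{proof}

It remains to construct such characters, and this is done separately at each
prime. We shall use repeatedly that characters of two subgroups of a finite
abelian group have a common extension if they agree on the intersection.

\begin{lemma}\label{lem_primes}
Let $C_1,\dots,C_r$ be nontrivial finite cyclic groups, $A$ a cyclic subgroup of
$\prod_kC_k$, and $\chi$ a character of $A$. Put $A_k=A\cap C_k$. Then $\chi$
extends to a character $\prod_k\psi_k$ with every $\psi_k$ nontrivial, unless one
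of the following holds.
\begin{enumerate}
\item[(a)] For some $k$, we have $A_k=C_k$ and $\chi|_{A_k}=1$.
\item[(b)] There are a set $\K$ with $|\K|\geq2$ and an element
$g\in A\cap\prod_{k\in\K}C_k$ with $\chi(g)=(-1)^{|\K|+1}$, such that
$[C_k:A_k]=2$, $\chi|_{A_k}=1$ and $g_k\notin A_k$ for all $k\in\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) fails, and let $L=\{k\mid\chi|_{A_k}=1\}$. For $k\notin L$, every
extension of $\chi$ has $\psi_k\neq1$. Divide all groups by
$\prod_{k\in L}A_k$, on which $\chi$ is trivial. For $k\in L$, the group
$\bar C_k=C_k/A_k$ is nontrivial and meets the image $\bar A$ of $A$ trivially.

Assign to each $k\in L$ a prime $p(k)$ dividing $|\bar C_k|$, choosing an odd one
if possible. Characters decompose into their primary parts. So it is enough to
extend the $p$-part of $\chi$, for each prime $p$ separately, in such a way that
the components with $p(k)=p$ are nontrivial.

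Fix $p$. For the indices $k\in L$ with $p(k)=p$, let $P_k$ be the Sylow
$p$-subgroup of $\bar C_k$. Put $A'=\bar A\cap\prod_kP_k$. We need nontrivial
characters $\psi_k$ of the $P_k$ whose product agrees with $\chi$ on $A'$. If
$A'=1$, any choice works.

Otherwise, let $z\in A'$ have order $p$, and let $\K=\{k\mid z_k\neq1\}$. Since
$\bar A$ meets each factor trivially, $|\K|\geq2$. Since $A'$ is a cyclic
$p$-group, it embeds in $P_k$ for each $k\in\K$. Given $k\in\K$, choose
nontrivial characters $\psi_l$ for all $l\neq k$. The required agreement with
$\chi$ then prescribes $\psi_k$ on the image of $A'$, and imposes nothing else.
There are three cases.
\begin{enumerate}
\item The image of $A'$ in $P_k$ is proper for some $k\in\K$. Then there are at
least two possibilities for $\psi_k$, and we take a nontrivial one.
\item We have $A'\cong P_k$ for all $k\in\K$, and $|A'|\geq3$. Take distinct
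$k,l\in\K$. There are at least two nontrivial choices of $\psi_l$, and they
prescribe different characters $\psi_k$. One of these is nontrivial.
\item We have $A'\cong P_k$ for all $k\in\K$, and $|A'|=2$. Then $p=2$, and
$|\bar C_k|=2$ for $k\in\K$ by the choice of $p(k)$. Any choice of nontrivial
characters has product $(-1)^{|\K|}$ on $z$, so we are done if
$\chi(z)=(-1)^{|\K|}$. If not, lift $z$ to an element $g\in A$. Its components
outside $\K$ are trivial or lie in groups $A_l$ with $l\in L$, so we can remove
them. This gives (b). \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Lemma \ref{lem_primes} to the groups $C_S$, the cyclic group
$A=G\cap\prod_SC_S$ and the restriction of $\chi$ to $A$. The exceptions (a) and
(b) are the two alternatives of the theorem. If neither holds, there is a
character of $\prod_SC_S$ which is nontrivial on each factor and agrees with
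$\chi$ on $A$. This character and $\chi$ have a common extension to $\Gamma$. By
Proposition \ref{prop_detect}, $\chi$ is then an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_saito}]
Fix a graph. Let $\chi$ be a primitive $d$-th root of unity, and suppose that it
is not an eigenvalue. It is a faithful character of $G$, so the first alternative
of Theorem \ref{thm_main} is impossible. Hence there is a parity obstruction
$(\K,g)$.

Faithfulness gives $G\cap C_S=1$, and so $|C_S|=2$, for each $S\in\K$. Thus $g$
is the unique involution of $G$, and $\K$ is the set of blocks on which it acts
nontrivially. Since $\chi(g)=-1$, the number $|\K|$ is even.

Now consider $\chi^2$, which has order $d/2$ and kernel $\{1,g\}$. No group $C_S$
contains $g$, because $|\K|\geq2$. So if $\chi^2$ is trivial on $G\cap C_S$, then
$G\cap C_S=1$. This excludes the first alternative for $\chi^2$. It also shows
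that a parity obstruction $(\K',g')$ for $\chi^2$ has $|C_S|=2$ for all
$S\in\K'$. Then $g'$ is an involution, so $g'=g$ and $\K'=\K$. But $\chi^2(g)=1$,
whereas $(-1)^{|\K|+1}=-1$. There is therefore no parity obstruction, and
$\chi^2$ is an eigenvalue by Theorem \ref{thm_main}.
\end{proof}

\begin{remark}
The proof also shows when order $d$ can be missing. A block with $|C_S|=2$ is a
single variable $x_i$, whose chosen monomial is $x_i^2$ or $x_i^2x_{j(i)}$. If
there is no eigenvalue of order $d$, then $d$ is even, and the involution of $G$
changes the signs of an even number of such variables and fixes all the others.
\end{remark}

\section{Applications and Examples}\label{sec_app}

We now show that the first alternative of Theorem \ref{thm_main} reduces the
question to fewer variables.

\subsection{Retraction sequences}
Call a block $S$ \emph{free} if $C_S\subseteq G$. In that case $C_S$ is generated
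by $h^{d/|C_S|}$, and a root of unity $\chi\in\mu_d$ is trivial on $C_S$ exactly
when $\chi^{d/|C_S|}=1$. To \emph{delete} an isolated cycle is to remove its
weights from $q$. To delete a leaf is to remove its weight and that of its
parent.

\begin{prop}\label{prop_delete}
Let $q'$ be obtained from $q$ by deleting a free block $S$. Then $q'$ is a weight
system. If $\chi^{d/|C_S|}=1$, then $\nu_q(\chi)=c_S\,\nu_{q'}(\chi)$, where
$$c_S=\begin{cases}
1&\text{if $S$ is a leaf,}\\
2&\text{if $S$ is a cycle of even length,}\\
0&\text{if $S$ is a cycle of odd length.}
\end{cases}$$
\end{prop}

\begin{proof}
Put $D=|C_S|$. Since $h^{d/D}$ fixes the variables outside $S$, we have
$\lambda_i\in\mu_{d/D}$ for $i\notin S$. So the product \eqref{eq_MO} for $q'$ is
supported in $\mu_{d/D}$. It remains to compute the coefficients, on this
subgroup, of the product of the deleted factors.

First let $S=\{k\}$ be a leaf with parent $l$, so that $D=b_k$. The polynomial
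$f$ is invariant under $C_S$, and $Dq_k>\frac12$. Hence $f=f_1+x_k^D\varphi$,
where $f_1$ and $\varphi$ do not involve $x_k$. The polynomial $\varphi$ has
degree $q_l$ and contains $x_l$ linearly. After a weighted change of coordinates
we may assume $\varphi=x_l$. A critical point of $f_1|_{x_l=0}$ extends to a
critical point of $f$, by solving $x_k^D=-\partial f_1/\partial x_l$. So
$f_1|_{x_l=0}$ has an isolated critical point, and $q'$ is a weight system.

From $Dq_k=1-q_l$ we get $\lambda_l=\lambda_k^{-D}$ and $\eps_k\eps_l=\eps_k$.
Therefore
\begin{equation}\label{eq_pair}
\Big(\frac{\eps_k}{q_k}-1\Big)\Big(\frac{\eps_l}{q_l}-1\Big)
=1+\frac1{q_l}\,(D\eps_k-\eps_l).
\end{equation}
The root $\lambda_k^{d/D}$ has order $D$. So
$\langle\lambda_k\rangle\cap\mu_{d/D}=\langle\lambda_l\rangle$, and this subgroup
has index $D$ in $\langle\lambda_k\rangle$. Thus $D\eps_k-\eps_l$ has no terms in
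$\mu_{d/D}$, which gives $c_S=1$.

Next let $S$ be an isolated cycle of length $s$. Then $q'$ is a weight system by
Remark \ref{rmk_fixed}. The $S$-component of $h$ lies in $C_S$, and its $(d/D)$-th
power generates $C_S$. Hence $\gcd\{D,d/D\}=1$, and each $\lambda_i$ with
$i\in S$ has order $D$. The relations $b_iq_i=1-q_{j(i)}$ give
$\prod_{i\in S}(1/q_i-1)=\prod_{i\in S}b_i=D+(-1)^s$. Therefore
$$\prod_{i\in S}\Big(\frac{\eps_i}{q_i}-1\Big)=(-1)^s+\sum_{\omega\in\mu_D}[\omega].$$
The only term in $\mu_{d/D}$ is $(1+(-1)^s)[1]$, as required.
\end{proof}

\begin{definition}
A \emph{retraction sequence} for a root of unity $\chi$ is a sequence of weight
systems $q=q^1,\dots,q^m$, of degrees $d_1,\dots,d_m$, each with a chosen graph,
such that:
\begin{enumerate}
\item $q^{k+1}$ is obtained from $q^k$ by deleting a free block $S_k$ with
$\chi^{d_k/|C_{S_k}|}=1$;
\item the graph of $q^m$ has no block of this kind.
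\end{enumerate}
\end{definition}

Retraction sequences exist, since each step removes variables. The next theorem
holds for any one of them.

\begin{theorem}\label{thm_odd}
Let $d$ be odd. A root of unity $\chi$ is an eigenvalue of the monodromy if and
only if, in a retraction sequence for $\chi$, no $S_k$ is a cycle of odd length
and $\chi^{d_m}=1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_delete}, we have
$\nu_q(\chi)=c_{S_1}\cdots c_{S_{m-1}}\,\nu_{q^m}(\chi)$. The last factor is zero
if $\chi^{d_m}\neq1$. Otherwise it is positive by Theorem \ref{thm_main}, because
$d_m$ divides $d$ and so is odd.
\end{proof}

\subsection{Rational homology spheres}
Let $n\geq3$, and let $K$ be the link of $f$. It is $(n-3)$-connected, and its
homology groups in degrees $n-1$ and $n-2$ are the kernel and cokernel of $h-1$
on the middle homology of the Milnor fibre \cite{Mil}. So $K$ is a rational
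homology sphere exactly when $\nu_q(1)=0$.

\begin{corollary}\label{cor_QHS}
If a retraction sequence for $1$ deletes a cycle of odd length, then $K$ is a
rational homology sphere. The converse holds when $d$ is odd. When $d$ is even,
it can fail only if the last term of the sequence has a parity obstruction for
$1$, and then $|\K|$ is odd.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop_delete} with Theorem \ref{thm_main}.
\end{proof}

For $x_1^{e_1}+\dots+x_n^{e_n}$, the blocks are the $n$ variables, each a cycle
of length one. The $i$-th block is free exactly when $e_i$ is prime to the other
exponents. Free blocks are thus the isolated points of Brieskorn's graph, and a
parity obstruction for $1$ corresponds to the odd component in his criterion.

\subsection{Examples}
We write $\Lambda_v=\sum_{\omega\in\mu_v}[\omega]$.

\begin{example}
The polynomial $x^7+xy^4+xz^9+y^2z^6$ has weights
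$(\frac17,\frac3{14},\frac2{21})$ and $d=42$. Its first three monomials form a
graph. The blocks are the leaves $y$ and $z$, with groups of orders $4$ and $9$.
Neither is free, since $4$ and $9$ do not divide $42$. There is no parity
obstruction, since only one of the orders is even. By Theorem \ref{thm_main},
every $42$nd root of unity is an eigenvalue. This agrees with \eqref{eq_MO},
which gives $7\Lambda_{42}-3\Lambda_{21}-2\Lambda_{14}+\Lambda_7-1$.
\end{example}

\begin{example}
The alternative $d/2$ in Theorem \ref{thm_saito} is needed even when all weights
are less than $\frac12$, compare \cite{HM}. For $x^6+xy^2+z^{10}+zw^2$ we have
$d=60$. By \eqref{eq_pair}, the product \eqref{eq_MO} is
$$(1+\Lambda_{12}-\Lambda_6)(1+\Lambda_{20}-\Lambda_{10})
=1+(\Lambda_{12}-\Lambda_6)+(\Lambda_{20}-\Lambda_{10})+2\Lambda_{30}.$$
Order $30$ occurs and order $60$ does not. The leaves $y$ and $w$ form the parity
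obstruction.
\end{example}

\begin{example}\label{ex_not_suff}
For $x^6+xy^2+z^6+zw^2$ we have $d=12$, and the leaves $y$ and $w$ again form a
parity obstruction for the primitive roots. This time the product is
$1+2(\Lambda_{12}-\Lambda_6)+6\Lambda_6$, and the primitive roots do occur.
\end{example}

\section{An extension to arbitrary degree}

Example \ref{ex_not_suff} shows that a parity obstruction does not by itself
exclude an eigenvalue. The difficulty disappears if we ignore the prime $2$.
Every root of unity factors uniquely as $\eta\omega$, where $\eta$ has odd order
and the order of $\omega$ is a power of $2$. We call $\eta$ its \emph{odd part}.
Define an \emph{odd retraction sequence} in the same way as a retraction
sequence, but considering only blocks for which $|C_S|$ is odd.

\begin{theorem}\label{thm_oddpart}
Let $q$ be any weight system, and let $\eta$ be a root of unity of odd order.
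Then $\eta$ is the odd part of an eigenvalue of the monodromy if and only if, in
an odd retraction sequence for $\eta$, no $S_k$ is a cycle of odd length and
$\eta^{d_m}=1$.
\end{theorem}

\begin{proof}
Let $\chi$ have odd part $\eta$. We claim that
$\nu_{q^k}(\chi)=c_{S_k}\nu_{q^{k+1}}(\chi)$ at each step. If
$\chi\notin\mu_{d_k}$, both sides are zero. If $\chi\in\mu_{d_k}$, then
$\chi^{d_k/|C_{S_k}|}=1$ because $|C_{S_k}|$ is odd, and Proposition
\ref{prop_delete} applies. This proves the claim, and shows that the two
conditions are necessary.

For sufficiency, we may now assume that $q=q^m$ and $\eta\in\mu_d$. Let $H$ be
the largest subgroup of $G$ of odd order. Apply Lemma \ref{lem_primes} to
$A=H\cap\prod_SC_S$ and the restriction of $\eta$. Exception (a) would give a
free block of odd order on which $\eta$ is trivial, and $q^m$ has none. Exception
(b) would give an element of even order in $A$.

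So $\eta|_H$ extends to a character of $\Gamma$ which is nontrivial on every
$C_S$. Its restriction to $G$ is an eigenvalue by Proposition \ref{prop_detect}.
This eigenvalue agrees with $\eta$ on $H$, and therefore has odd part $\eta$.
\end{proof}

\begin{corollary}\label{cor_mod2}
Let $n\geq3$. The link of an isolated weighted homogeneous singularity is a
$\Z/2$-homology sphere if and only if an odd retraction sequence for $1$ deletes
a cycle of odd length. In particular, this condition holds whenever the link is a
homotopy sphere.
\end{corollary}

\begin{proof}
The link is a $\Z/2$-homology sphere exactly when $\det(h-1)$ is odd. The value
at $1$ of the $k$-th cyclotomic polynomial is even exactly when $k$ is a power of
$2$, including $k=1$. So the condition is that no eigenvalue has odd part $1$,
and Theorem \ref{thm_oddpart} applies.
\end{proof}

\end{document}
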